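\documentclass[aps,prl,onecolumn]{revtex4}

\usepackage{amsmath,amssymb}

\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Volume contraction in spatiotemporal chaos: the sum rule and its dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations of the complex Ginzburg-Landau equation suggest that the mass of
the field fixes the sum of the first $W$ instantaneous Lyapunov exponents,
with $W$ proportional to the length $L$. For nonzero linear dispersion we
prove this sum rule for all $W=4n+2\ge CL^{3/2}$, with an error per exponent
that vanishes uniformly on the global attractor as $W$ grows. The spectral gap
condition would require of order $L^2$ modes. For $W\gg L^2$ we obtain the
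leading correction, which is proportional to the spatial variance of the
intensity. We also prove that the underlying splitting of tangent space cannot
hold on the whole attractor with fewer than $cL^{5/4}$ modes. Hence the
dimension of a normally hyperbolic inertial manifold is not extensive.
\end{abstract}

\maketitle

A chaotic medium can be described through averages of its fields or through
the growth of small perturbations. Averages can be measured, whereas growth
rates determine entropies and dimensions. One would like exact relations
between the two descriptions, and one would like to know how many degrees of
freedom these relations involve. The usual expectation is that this number
grows in proportion to the volume~\cite{Ruelle}.

Garnier and W\'ojcik~\cite{GW} proposed such a relation for the complex
Ginzburg-Landau equation (CGL) on a ring of length $L$. They observed
numerically that the mean of the first $W\approx L$ instantaneous Lyapunov
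exponents follows the mass of the field, up to an unexplained offset, and they
interpreted $W$ as the dimension of an inertial manifold. Later computations,
for CGL and related models, showed that a finite set of ``physical'' modes
decouples from all the others~\cite{Yang,KP,Ding}. Their number was found to
be extensive and was conjectured to be the dimension of the inertial
manifold~\cite{Yang}. Recent work on this picture remains numerical or
heuristic~\cite{Kuptsov,Vinograd}.

On the rigorous side, the $\epsilon$-entropy of the CGL attractor is
extensive~\cite{CE}, and inertial manifolds exist~\cite{DGHN}. Their
construction rests on the spectral gap condition~\cite{Zelik}, which requires
of order $L^2$ modes even when the field is bounded independently of $L$.
Averaging in space~\cite{MPS} and in time~\cite{Kostianko} circumvents this
condition on a fixed three-dimensional torus. For a long ring we know of no
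bound better than $L^2$, of no superlinear lower bound, and of no proof of the
relation of Ref.~\cite{GW}.

In this Letter we prove that relation, together with the decoupling behind it,
starting from order $L^{3/2}$ modes. We compute its first correction. We then
show that no decoupling with order $L$ modes can hold on the whole attractor.

The equation is
\begin{equation}
 A_t=\epsilon A+\nu A_{xx}-g|A|^2A,\qquad \nu=1+ic_1,\quad g=1+ic_2,
 \label{cgl}
\end{equation}
with $\epsilon>0$ and period $L\ge1$. We write $\rho=|A|^2$ and denote space
averages by $\av{\cdot}$. The positive constants $C$ and $c$, and those
implied by $O(\cdot)$, depend only on $\epsilon,c_1,c_2$. A trajectory will
always mean a solution on the global attractor, defined for all
$t\in\mathbb R$. Two facts about trajectories are taken from the literature.
They satisfy $|A|\le C$~\cite{Collet}. Consequently $A$ and $\bar A$ extend to
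holomorphic functions on a strip
$|\mathrm{Im}\,x|,|\mathrm{Im}\,t|<r$, with width and bound independent of $L$
and of the trajectory~\cite{Takac}.

Let $M(t,s)$ be the fundamental operator of the linearized equation in the
real Hilbert space $L^2$. We call $W\ge1$ \emph{admissible} if along every
trajectory there is a dominated splitting $L^2=E(t)\oplus F(t)$ with
$\dim E=W$. This means that, for $t\ge s$, $M(t,s)$ maps $E(s)$ onto $E(t)$
and $F(s)$ into $F(t)$, and that
\begin{equation}
 \|M(t,s)v_F\|\le N e^{-\beta(t-s)}\|M(t,s)v_E\|
 \label{dom}
\end{equation}
for all unit vectors $v_E\in E(s)$ and $v_F\in F(s)$. The constants
$N,\beta>0$ may depend on $W$ and $L$ but not on the trajectory. The dimension
of a normally hyperbolic inertial manifold is admissible, $E$ being its
tangent space.

Let $\sigma_W(t)$ be the logarithmic rate of change of $W$-dimensional volumes
in $E(t)$. Every $W$-dimensional subspace transverse to $F$ converges to $E$.
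Thus $\sigma_W=\mu_1+\dots+\mu_W$ is the sum of instantaneous Lyapunov
exponents that the QR algorithm returns after a transient. For $W=4n+2$ put
\[
 q_n=\frac{2\pi n}{L},\qquad k=\frac{q_n+q_{n+1}}2=\frac{\pi W}{2L},
 \qquad m=\frac Lk,
\]
and define the remainder $R_W$ by
\begin{equation}
 \frac{\sigma_W(t)}{W}=\epsilon-2\av\rho-\frac{\pi^2(W^2-4)}{12L^2}+R_W(t).
 \label{rule}
\end{equation}
The formula of Ref.~\cite{GW} is $R_W=0$ at $k\approx\pi/2$.

\medskip\noindent
\textbf{Theorem.} \emph{Let $c_1\ne0$. There are constants $C_0\le C_1$ and
$L_0$, depending only on $\epsilon,c_1,c_2$, with the following properties.}

\emph{(A) Every $W=4n+2$ with $k\ge C_0\sqrt L$, that is
$W\ge(2C_0/\pi)L^{3/2}$, is admissible. On every trajectory and at every
time,}
\begin{equation}
 |R_W(t)|\le C\Big(\frac{L}{k^3}+\frac{\ln k}{k^2}\Big)=O(1/k).
 \label{A}
\end{equation}

\emph{(B) If $k\ge C_1L$, then on every trajectory and at every time}
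\begin{equation}
 R_W(t)=\kappa\,\frac{\av{\rho^2}-\av\rho^2}{k^2}+O\Big(\frac L{k^3}\Big),
 \qquad \kappa=\Re\frac{g^2}{\nu}=\frac{1+2c_1c_2-c_2^2}{1+c_1^2}.
 \label{B}
\end{equation}

\emph{(C) The global attractor is a Lipschitz graph over at most $CL^{3/2}$
Fourier modes.}

\emph{(D) If $L\ge L_0$, every admissible $W$ has the form $4n+2$ and
satisfies $W\ge cL^{5/4}$.}

\emph{If instead $c_1=0$, every admissible $W$ satisfies
$W\ge\epsilon L^2/\pi^2$.}
\medskip

We begin by simplifying the linearized equation
$v_t=\nu v_{xx}+av+b\bar v$, where $a=\epsilon-2g\rho$ and $b=-gA^2$. We treat
$v$ and $\bar v$ as independent components of a vector
$u\in\mathcal H=L^2([0,L];\mathbb C^2)$. This complexification preserves
dimensions, singular values and volume rates. As in Ref.~\cite{Kostianko}, we
then multiply $v$ by $\exp(k^2t-\int_0^t\av a\,ds)$ and $\bar v$ by the
conjugate factor. On $\mathcal H$ this is a scalar times a unitary operator.
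It replaces $a$ by $a-\av a$ and multiplies $b$ by a phase factor that stays
bounded in the strip. Keeping the same letters, we have
\begin{equation}
 u_t=(J_0+V)u,\qquad
 J_0=k^2+\begin{pmatrix}\nu&0\\0&\bar\nu\end{pmatrix}\partial_x^2,\qquad
 V=\begin{pmatrix}a&b\\\bar b&\bar a\end{pmatrix},\qquad \av a=0.
 \label{lin}
\end{equation}
The proof of (A) uses only this form and the fact that $V$ is holomorphic in
the strip, with norm at most a constant $B$. We assume $k\ge C_0\sqrt L$ with
$C_0$ large, so that
\[
 k\ge C_0,\qquad L\le k^2,\qquad m\le k/C_0^2 .
\]
The constants $C$ and $c$ do not depend on the choice of $C_0$.

Let $e,f$ run over the orthonormal Fourier basis of $\mathcal H$, which has
two vectors for each wave number. Then $J_0e=-z_ee$ with
$h_e:=\Re z_e=q_e^2-k^2$. We call $e$ \emph{inner} if $h_e<0$ and
\emph{outer} otherwise. There are $W$ inner vectors, and $P_0$ is the
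projection on their span. Since $k$ lies midway between two wave numbers,
$|h_e|\ge\pi/m$, and for any $y>0$ at most $Cmy$ vectors have $|h_e|\le y$.
The mean of $q_e^2$ over the inner vectors is $\pi^2(W^2-4)/(12L^2)$. Hence,
if $\hat\sigma$ is the volume rate of $E$ for Eq.~(\ref{lin}),
\begin{equation}
 WR_W=\hat\sigma-\Re\Tr P_0J_0,\qquad \Tr P_0V=0,\qquad W=2k^2m/\pi .
 \label{red}
\end{equation}

The splitting will follow from an estimate for the operator
$T=\partial_t-J_0-V$ on the space-time space $L^2(\mathbb R;\mathcal H)$, with
domain $\{u:u_t,u_{xx}\in L^2\}$:
\begin{equation}
 \|u\|\le Ce^{Cm}\|Tu\|.
 \label{main}
\end{equation}
The idea is the following. At frequency $\xi=(\omega,q)$ the two components of
$\partial_t-J_0$ have symbols $s_\pm=i(\omega\pm c_1q^2)+q^2-k^2$. Their zeros
form the set $\Omega$ of the four points $(\pm c_1k^2,\pm k)$, which are far
apart because $c_1\neq0$. Near each point $T$ is close to a scalar
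Cauchy-Riemann operator, and an integrating factor of size $e^{Cm}$ removes
the potential. By analyticity, the coupling between different points is of
size $e^{-ck}$. The product of these two numbers is small when $k^2\gg L$.

The first tool expresses analyticity in Fourier space. For a set $\Sigma$ of
frequencies let
$\|u\|_\Sigma=\|e^{r\,\mathrm{dist}(\xi,\Sigma)/4}\,\hat u\|$. If $w$ is
periodic in $x$, holomorphic and bounded in the strip, then
\begin{equation}
 \|wu\|_\Sigma\le C\sup\nolimits_{\rm strip}|w|\;\|u\|_\Sigma .
 \label{weight}
\end{equation}
To see this, tile the frequency plane by unit squares $I$, with centers
$\xi_I$ and projections $\Pi_I$. Conjugating $w$ by the Fourier multiplier
$e^{y\cdot\xi}$ shifts its argument by $-iy$. Taking $|y|=r/2$ along
$\xi_I-\xi_{I'}$ gives
$\|\Pi_Iw\Pi_{I'}\|\le C\sup|w|\,e^{-r|\xi_I-\xi_{I'}|/2}$, and Schur's test
gives (\ref{weight}).

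The second tool is the integrating factor, a version of the similarity
principle for generalized analytic functions~\cite{Vekua}. Let
$Z=\partial_t-2ik\nu\partial_x$. We claim that $ZS=a$ has a periodic solution,
holomorphic in the strip, such that
\begin{equation}
 |S|\le Cm\ \text{ in the strip},\qquad
 |S_x|\le Ck^{-1/2},\quad |S_{xx}|\le Ck^{-1},\quad |S_t|\le Ck^{1/2}
 \ \text{ for real }x,t.
 \label{S}
\end{equation}
As $\av a=0$, we can define $S$ by its Fourier coefficients
\[
 S_0=0,\qquad
 S_p(t)=\mathrm{sgn}(p)\int_{ps>0}e^{-2k\nu ps}a_p(t-s)\,ds .
\]
Let $\mathcal C_y$ multiply $e^{ipx}$ by $e^{-py}$ if $p>0$, and by zero
otherwise. The contribution of a given $s>0$ to $S$ is a real translate of
$\mathcal C_ya(\cdot,t-s)$ with $y=2ks$. The case $s<0$ is its mirror image.
By the Cauchy-Schwarz inequality the kernel of $\mathcal C_y$ has $L^1$ norm
at most $(e^{4\pi y/L}-1)^{-1/2}$, whose integral over $y>0$ is $L/4$. This
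proves the first bound, since convolution commutes with complex shifts.

For $j=1,2$ the kernel of $\partial_x^j\mathcal C_y$ is the periodization of
$\partial_x^j[2\pi(y-ix)]^{-1}$, so its $L^1$ norm is at most $Cy^{-j}$.
Moreover $\mathcal C_ya=\mathcal C_{y'}[a(\cdot-ir/2)]$ with $y'=y+r/2$.
Therefore
\[
 |\partial_x^2\mathcal C_ya|\le C/y'^2,\qquad
 |\partial_x\mathcal C_ya|\le C\min(1/y',\,L/y'^2),
\]
where we used $\sup|w|\le L\sup|w_x|$ for $w$ of zero mean. Integration over
$s$ gives $|S_{xx}|\le C/k$ and $|S_x|\le Ck^{-1}\ln(2+L)\le Ck^{-1/2}$.
Finally $S_t=a+2ik\nu S_x$, which completes (\ref{S}).

We now prove (\ref{main}), starting with the localization of $u$ near
$\Omega$. Fix a constant $B'$ larger than twice the norm of $V$, both in
$\|\cdot\|$ and in $\|\cdot\|_\Omega$. Replace $s_\pm$ by $B'$ wherever
$|s_\pm|<B'$. This changes $T$ into $\tilde T=T+\chi$, where $\chi$ is a
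bounded Fourier multiplier supported within distance $C$ of $\Omega$. The
Neumann series shows that $\tilde T^{-1}$ is bounded by $C$ in both norms. Put
$u'=\tilde T^{-1}\chi u$. Then $u-u'=\tilde T^{-1}Tu$ and $Tu'=\chi(u-u')$, so
\[
 \|u-u'\|+\|Tu'\|\le C\|Tu\|,\qquad \|u'\|_\Omega\le C\|u\|.
\]
Let $\Pi_1,\dots,\Pi_4$ project on the disjoint discs of radius $k/2$ around
the points of $\Omega$, and let $u_j=\Pi_ju'$. We have
$Tu_j=\Pi_jTu'+[\Pi_j,V]u'$. The part of $u'$ at distance more than $k/4$ from
$\Omega$ has norm at most $Ce^{-ck}\|u\|$. On the remaining part the
commutator involves only frequency jumps of at least $k/4$, which are bounded
by $Ce^{-ck}$ because of (\ref{weight}). Thus
\begin{equation}
 \Big\|u-\sum_ju_j\Big\|+\sum_j\|Tu_j\|\le C\|Tu\|+Ce^{-ck}\|u\|,
 \qquad \|u_j\|\le C\|u\|.
 \label{loc}
\end{equation}

Next we estimate a single $u_j$. The reflection $x\to-x$, and complex
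conjugation combined with exchange of the components, preserve the class
(\ref{lin}) and permute the four discs transitively. We may therefore take the
disc around $(-c_1k^2,k)$. Write
\[
 u_j=e^{i(kx-c_1k^2t)}e^S\psi,\qquad
 Tu_j=e^{i(kx-c_1k^2t)}e^S\,T_S\psi .
\]
The function $\psi$ is antiperiodic in $x$, so its wave numbers satisfy
$|p|\ge\pi/L$. Since $ZS=a$,
\begin{align*}
 (T_S\psi)_1&=(Z-\nu\partial_x^2)\psi_1-2\nu S_x\partial_x\psi_1
   -\nu(S_{xx}+S_x^2)\psi_1-b\psi_2,\\
 (T_S\psi)_2&=Z'\psi_2-2\bar\nu S_x\partial_x\psi_2
   +[S_t-2ik\bar\nu S_x-\bar\nu(S_{xx}+S_x^2)-\bar a]\psi_2-\bar b\psi_1,
\end{align*}
where $Z'$ has the symbol $s_-(\omega-c_1k^2,k+p)$.

Let $\phi$ be the part of $\psi$ with $|(\omega,p)|\le k$. The spectrum of
$e^S\psi$ lies in the disc of radius $k/2$ around the origin, and $T_S$ is a
second order operator with coefficients $O(k^2)$. Applying (\ref{weight}) to
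$w=e^{-S}$ we get
\begin{equation}
 \|\psi-\phi\|+\|T_S(\psi-\phi)\|\le Ce^{Cm-ck}\|u_j\| .
 \label{tail}
\end{equation}
On the spectrum of $\phi$, the symbol of $Z-\nu\partial_x^2$ has real part
$2kp+p^2$, of modulus at least $k|p|$. The symbol of $Z'$ has imaginary part
$\omega-c_1k^2-c_1(k+p)^2$, of modulus at least $|c_1|k^2/2$. With (\ref{S})
this gives
\begin{align*}
 \|(T_S\phi)_1\|&\ge\frac k2\|\partial_x\phi_1\|-\frac Ck\|\phi_1\|-B\|\phi_2\|
   \ge\Big(\frac{\pi}{2m}-\frac Ck\Big)\|\phi_1\|-B\|\phi_2\|,\\
 \|(T_S\phi)_2\|&\ge\Big(\frac{|c_1|k^2}2-Ck^{1/2}\Big)\|\phi_2\|-B\|\phi_1\|.
\end{align*}
As $1/m\ge C_0^2/k$, these inequalities imply
$\|\phi\|\le C(1+m)\|T_S\phi\|$ for large $C_0$. Together with (\ref{tail})
and $|S|\le Cm$ we obtain
$\|u_j\|\le Ce^{Cm}(\|Tu_j\|+e^{-ck}\|u_j\|)$. By (\ref{loc}),
\[
 \|u\|\le Ce^{Cm}\|Tu\|+Ce^{Cm-ck}\|u\|.
\]
Since $m\le k/C_0^2$ and $k\ge C_0$, the last coefficient is below $1/2$ for
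large $C_0$. This proves (\ref{main}).

We can now construct the splitting. Estimate (\ref{main}) holds uniformly when
$V$ is replaced by $\theta V$ with $0\le\theta\le1$, and $T$ is invertible at
$\theta=0$. By the method of continuity $T$ is invertible for all these
$\theta$. We use the following criterion~\cite{LRS}: a strongly continuous,
exponentially bounded evolution family has an exponential dichotomy on
$\mathbb R$ if, for each forcing in $L^2(\mathbb R;\mathcal H)$, the forced
equation has exactly one mild solution in that space. Hence
$\mathcal H=E(t)\oplus F(t)$, where $E$ consists of the solutions of
(\ref{lin}) that decay as $t\to-\infty$ and $F$ of those that decay as
$t\to+\infty$. Both spaces respect the conjugation symmetry, so they come from
real subspaces.

To find $\dim E$ and the constants, take $u_0\in\mathcal H$. Let $G_0u_0$ be
the square integrable function that solves $u_t=J_0u$ for $t\ne0$ and jumps by
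$u_0$ at $t=0$. Its norm is at most $C\sqrt m\,\|u_0\|$, because
$|h_e|\ge\pi/m$. The corresponding function for (\ref{lin}) is
\[
 Gu_0=G_0u_0+T^{-1}VG_0u_0 .
\]
The components of $u_0$ in $F(0)$ and $E(0)$ are $Gu_0(0^+)$ and
$-Gu_0(0^-)$. These projections are norm continuous in $\theta$, so
$\dim E=W$, as at $\theta=0$. The same formula gives, with $K=Ce^{Cm}$ and any
origin of time $t_0$,
\begin{equation}
 \int_{-\infty}^{t_0}\|u\|^2dt\le K^2\|u(t_0)\|^2\ \text{ on }E,\qquad
 \int_{t_0}^{\infty}\|u\|^2dt\le K^2\|u(t_0)\|^2\ \text{ on }F.
 \label{int}
\end{equation}
These are differential inequalities in $t_0$, and they make the two integrals
decay at rate $K^{-2}$ toward $-\infty$ and $+\infty$ respectively. Since
$\|u\|$ grows at a rate at most $k^2+B$, pointwise exponential bounds follow,
with constants depending only on $K,k,B$. This gives (\ref{dom}), so $W$ is
admissible.

The solutions of the adjoint equation $-u_t=(J_0+V)^*u$ that lie in $E^\perp$
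also decay as $t\to-\infty$. They satisfy the first inequality in (\ref{int})
by the same argument, because $T^*$ and $T$ have inverses of equal norm.

We turn to the sum rule. The constant $K$ is too large to be used directly,
but logarithmic convexity~\cite{AN} reduces it to $\sqrt{\ln K}$. Let
$h=-\partial_x^2-k^2$ and $\Lambda=(hu,u)/\|u\|^2$. The dispersive part of
$J_0$ is skew-adjoint and commutes with $h$. With $\tilde u=u/\|u\|$ we thus
have
\begin{equation}
 \dot\Lambda=-2\|(h-\Lambda)\tilde u\|^2+2\Re((h-\Lambda)\tilde u,V\tilde u)
 \le\frac{B^2}2,\qquad
 \Big|\frac{d}{dt}\ln\|u\|+\Lambda\Big|\le B.
 \label{dir}
\end{equation}
Choose $\tau=C\sqrt{1+m}\ge2$ with $e^{\tau^2}>K^2$. Suppose that a solution
in $E$ had $\Lambda(t_0)\ge\tau+B+B^2\tau/2$. Then (\ref{dir}) would give
$\|u(t_0-s)\|\ge e^{\tau s}\|u(t_0)\|$ for $0\le s\le\tau$, and the interval
$\tau-1\le s\le\tau$ alone would violate (\ref{int}). So $\Lambda$ always stays
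below this value, and
\begin{equation}
 \|u(t_0-s)\|\le e^{Ds}\|u(t_0)\|\quad(s\ge0),\qquad
 D=\tau+2B+\frac{B^2\tau}2\le C\sqrt{1+m}.
 \label{D}
\end{equation}
An adjoint solution in $E^\perp$ obeys (\ref{dir}) in reversed time. For it
$\Lambda(t_0)\le-\tau-B-B^2\tau/2$ leads to the same contradiction, and so it
also satisfies (\ref{D}).

Let $P$ be the orthogonal projection on $E(t)$. Put $n_e=\|Pe\|^2$ for outer
$e$ and $n_e=\|(1-P)e\|^2$ for inner $e$. For a solution in $E$ and outer $e$,
\begin{equation}
 u_e(t)=\int_0^\infty e^{-z_es}(Vu)_e(t-s)\,ds .
 \label{duh}
\end{equation}
If $h_e>2D$, then (\ref{D}) gives $|u_e(t)|\le2B\|u(t)\|/h_e$. For an adjoint
solution in $E^\perp$ and inner $e$ we have
$u_e(t)=-\int_0^\infty e^{\bar z_es}(V^*u)_e(t-s)\,ds$, which gives the same
bound, with $|h_e|$, if $h_e<-2D$. Therefore $n_e\le4B^2/h_e^2$ whenever
$|h_e|>2D$. Using $n_e\le1$ for the other modes, and
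$\sum_e|h_e|^{-1}\le Cm\ln(kL)$, we find
\begin{equation}
 \Theta:=\sum_e|h_e|n_e\le CmD^2+4B^2\sum_e\frac1{|h_e|}\le Cm(m+\ln k).
 \label{Theta}
\end{equation}
Since $\hat\sigma=\Re\Tr P(J_0+V)$, Eq.~(\ref{red}) becomes the identity
\begin{equation}
 WR_W=-\Theta+\Re\Tr(P-P_0)V .
 \label{exact}
\end{equation}

To bound the last term we need sums over pairs of modes on opposite sides of
$k$. For outer $e$ and inner $f$ let $z_{ef}=z_e-z_f$ and
$\gamma_{ef}=\Re z_{ef}\ge4\pi/m$. For matrices indexed by such pairs define
\[
 \|Y\|_2^2=\sum|Y_{ef}|^2,\qquad
 \|Y\|_\pm^2=\sum\gamma_{ef}^{\pm1}|Y_{ef}|^2 .
\]
Blocks of operators will carry the subscripts $\mathrm o$ (outer) and
$\mathrm i$ (inner). The pairs with wave number difference $p$ have total
weight
\begin{equation}
 \Gamma(p)=\sum_{|q|<k<|q+p|}\frac1{(q+p)^2-q^2}
 =\frac m{4\pi}\Big[1+O\Big(\frac{p^2}{k^2}\Big)\Big]
 \qquad(0<|p|\le k).
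 \label{Gamma}
\end{equation}
Indeed, for $p>0$ there are $pL/2\pi$ terms $1/[p(2k+y)]$, with the values $y$
placed symmetrically in $(-p,p)$. For $|p|>k$ it is enough that
$\Gamma(p)\le Wm\le Ck^3m$. Parseval's identity in the strip gives
$\sum_p|V_p|^2e^{r|p|}\le C$, and likewise for $V^*$ and $\dot V$. Hence
\begin{equation}
 \|V_{\rm oi}\|_-+\|(V^*)_{\rm oi}\|_-+\|\dot V_{\rm oi}\|_-\le C\sqrt m .
 \label{Vminus}
\end{equation}

The two diagonal blocks of $P-P_0$ are semidefinite, and their trace norms add
up to $\sum_en_e\le Cm+\Theta$. For the off-diagonal blocks,
$\sum_f|P_{ef}|^2\le n_e$ and $\sum_e|P_{ef}|^2\le n_f$ give
$\|P_{\rm oi}\|_+^2\le\Theta$. By the Cauchy-Schwarz inequality,
\[
 |\Tr(P-P_0)V|\le B(Cm+\Theta)+C\sqrt{m\Theta}.
\]
Inserting (\ref{Theta}) in (\ref{exact}) and dividing by $W=2k^2m/\pi$ proves
(A).

Statement (C) is a by-product; see Refs.~\cite{Romanov,Kostianko} for earlier
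parametrizations of this kind. The difference of two trajectories $A_1,A_2$
solves our linear equation with $a=\epsilon-g(|A_1|^2+|A_2|^2)$ and
$b=-gA_1A_2$. It is bounded, so after the change of variables leading to
(\ref{lin}) it decays as $t\to-\infty$ and lies in $E$. By (\ref{D}) and
(\ref{duh}), its projection on the modes with $h_e>D+2B$ has at most half its
norm. The remaining modes therefore parametrize the attractor with a Lipschitz
inverse. For the smallest allowed $k$ their number is at most $CL^{3/2}$.

To obtain the correction (B), let $m\le1/C_1$ be small. We look for $E(t)$ as
the graph of a matrix $X(t)$ over the inner modes. The graph is invariant if
\begin{equation}
 X=\mathcal G\,[V_{\rm oi}+V_{\rm oo}X-XV_{\rm ii}-XV_{\rm io}X],\qquad
 (\mathcal GY)_{ef}(t)=\int_0^\infty e^{-z_{ef}s}Y_{ef}(t-s)\,ds .
 \label{ric}
\end{equation}
For $\gamma\ge4\pi/m$ we have
$\sqrt\gamma\,e^{-\gamma s}\le s^{-1/2}e^{-2\pi s/m}$. With suprema over time
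understood, it follows that
\begin{equation}
 \|\mathcal GY\|_2\le Cm\|Y\|_2,\qquad
 \|\mathcal GY\|_2\le C\sqrt m\,\|Y\|_-,\qquad
 \|\mathcal GY\|_+\le C\sqrt m\,\|Y\|_2 .
 \label{G}
\end{equation}
The operator $\mathcal G$ commutes with $\partial_t$. By (\ref{Vminus}) and
(\ref{G}), the right side of (\ref{ric}) is then a contraction on a ball
$\|X\|_2+\|\dot X\|_2\le Cm$. On the graph of its fixed point, the inner part
of a solution grows at a rate at least $\pi/m-2B>0$. These solutions decay
backward in time, so the graph is $E(t)$. Liouville's formula for the inner
part and the Gram determinant of the graph give
\[
 WR_W=\Re\Tr V_{\rm io}X+\frac12\frac d{dt}\ln\det(1+X^*X).
\]
The last term is at most $\|X\|_2\|\dot X\|_2=O(m^2)$ in modulus. Integrating
$\mathcal GV_{\rm oi}$ by parts in (\ref{ric}) we get
$X_{ef}=V_{ef}/z_{ef}+(\mathcal GY)_{ef}$, where $Y$ consists of
$-\dot V_{ef}/z_{ef}$ and the three terms containing $X$. Thus
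$\|Y\|_2\le Cm$, and (\ref{Vminus}) and (\ref{G}) give
$\Tr V_{\rm io}\mathcal GY=O(m^2)$. We are left with
\[
 WR_W=\Re\sum_{e,f}\frac{V_{fe}V_{ef}}{z_{ef}}+O(m^2).
\]

If $e$ and $f$ both belong to the first component, then
$z_{ef}=\nu\gamma_{ef}$. By (\ref{Gamma}) these pairs contribute
\[
 \frac1\nu\sum_pa_pa_{-p}\Gamma(p)=\frac{m\av{a^2}}{4\pi\nu}
 +O\Big(\frac m{k^2}\Big),\qquad
 \av{a^2}=4g^2\big(\av{\rho^2}-\av\rho^2\big).
\]
The second component contributes the complex conjugate. For mixed pairs
$V_{fe}V_{ef}=|V_{ef}|^2$ is real and $|\mathrm{Im}\,z_{ef}|\ge|c_1|k^2$. For
$|p|\le k$ we have $\gamma_{ef}\le3k|p|$, so that
$0<\Re z_{ef}^{-1}\le Cp^2/(k^2\gamma_{ef})$, while the terms with $|p|>k$ are
exponentially small. Mixed pairs therefore contribute $O(m/k^2)$. Since
$m/k^2\le m^2$,
\[
 WR_W=\frac{2m}\pi\,\kappa\,\big(\av{\rho^2}-\av\rho^2\big)+O(m^2),
\]
which is (B). Subtracting the results for $W$ and $W-4$ also proves the second
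formula of Ref.~\cite{GW}: for $q_{n-1}\ge C_1L$, the mean of the $n$th
quadruplet of instantaneous exponents is
$\epsilon-q_n^2-2\av\rho+O(L^2/q_n^2)$.

It remains to prove the lower bounds. Comparing the spectra of different
steady states is a known way to obstruct normal hyperbolicity~\cite{MPSS}.
Here we compare them one Fourier block at a time, along an orbit that joins
the zero solution to a plane wave. Let $Q\ge0$ be a wave number of the ring
with $Q^2<\epsilon$. Equation~(\ref{cgl}) has the trajectory
\[
 A=\sqrt{\rho(t)}\,e^{i(Qx+\alpha(t))},\qquad
 \dot\rho=2\rho(\epsilon-Q^2-\rho),\qquad \dot\alpha=-c_1Q^2-c_2\rho,
\]
on which $\rho$ increases from $0$ to $\rho_*=\epsilon-Q^2$. We return to the
original variables $(v,\bar v)$ and remove the factors
$e^{\pm i(Qx+\alpha)}$. The linearized equation then splits into orthogonal
$2\times2$ blocks. Block $p$ couples the wave numbers $p+Q$ and $p-Q$, and its
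matrix is
\[
 \epsilon-Q^2-2\rho-p^2-2ic_1Qp-
 \begin{pmatrix}\zeta&g\rho\\\bar g\rho&-\zeta\end{pmatrix},
 \qquad \zeta=2Qp+i(c_1p^2+c_2\rho).
\]
For $p\ge0$ and $\rho=\rho_*$ the real parts of its eigenvalues are
\begin{equation}
 \lambda_\pm(p)=\epsilon-2\rho_*-(p\mp Q)^2\pm\delta(p),\qquad
 \delta(p)=\Re\sqrt{\zeta^2+|g|^2\rho_*^2}-2Qp,
 \label{pw}
\end{equation}
where the root has nonnegative real part. The identity
$2(\Re\sqrt w)^2=|w|+\Re w$ shows that $\delta$ is continuous in $(Q,p)$, that
$\delta\ge0$, and that $\delta>0$ when $Qp>0$.

Suppose that $W$ is admissible. By (\ref{dom}) and the minimax principle, for
every large $\tau$ and all $s$ the $W$th singular value of $M(s+\tau,s)$ is at
least twice the next one (compare Ref.~\cite{BG}). In our variables this
operator is norm continuous in $s\in[-\infty,+\infty]$. The number of singular
values that a given block contributes to the first $W$ is therefore
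independent of $s$.

At $s=-\infty$ the singular values are $e^{(\epsilon-q^2)\tau}$, twice for
each wave number $q$. So $W=4n+2$, and the first $W$ are those with
$|q|\le q_n$. Take $Q\le q_n$. Then the block $p_1=q_n-Q$ contributes both of
its singular values, and the block $p_2=q_{n+1}+Q$ contributes none. This
remains true at $s=+\infty$. Letting $\tau\to\infty$ we get
$\lambda_-(p_1)\ge\lambda_+(p_2)$, that is
\begin{equation}
 \delta(q_n-Q)+\delta(q_{n+1}+Q)\le q_{n+1}^2-q_n^2=\frac{4\pi k}L .
 \label{obs}
\end{equation}

If $c_1=0$ we take $Q=0$. Then $\delta=\epsilon$ for every $p$, and
(\ref{obs}) gives $W\ge\epsilon L^2/\pi^2$. If $c_1\ne0$ we take for $Q$ the
largest wave number not exceeding $Q_k=\min(k,\sqrt\epsilon/2)$. For large $p$
the expansion of the root gives
\[
 \delta(p)=\Re\frac{|g|^2\rho_*^2}{2\zeta}+O(p^{-6})
 =\frac{|g|^2\rho_*^2\,Q}{c_1^2\,p^3}+O(p^{-5}).
\]
Hence $\delta(p_2)\ge c/k^3$ when $L$ is large and $k$ exceeds a constant
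$k_0$. For $k\le k_0$ the point $(Q,p_2)$ lies within $O(1/L)$ of the compact
arc $\{(Q_k,k+Q_k):0\le k\le k_0\}$. On this arc $\delta$ is positive, its
value at $k=0$ being $\epsilon$. Altogether $\delta(p_2)\ge c(1+k)^{-3}$ for
$L\ge L_0$. Now (\ref{obs}) forces $(1+k)^4\ge cL$, and so
$W=2kL/\pi\ge cL^{5/4}$ once $L_0$ is large enough. This completes the proof
of the theorem.

Condition (\ref{obs}) can be tested by hand for the parameters of
Ref.~\cite{GW}, namely $L=10\pi$, $c_1=-c_2=4$ and $W=34$, taking
$\epsilon=1$. For $Q=0.4$ we have $\rho_*=0.84$, $p_1=1.2$ and
$\zeta=0.96+2.4i$. The radicand in (\ref{pw}) has real part larger than $7$,
so $\delta(p_1)>\sqrt7-0.96>1.6$, while the right side of (\ref{obs}) is
$0.68$. Thus 34 is not the dimension of a normally hyperbolic inertial
manifold for that system.

Although those parameters lie outside the range of (B), the correction agrees
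with the reported offsets in sign and roughly in relative size. There
$\kappa=-47/17$, so the mean of the active exponents should lie below the
uncorrected formula, and it was found to lie $0.15$ below. Formally
differencing the leading term of (\ref{B}) gives the $n$th quadruplet the
offset $-\kappa(\av{\rho^2}-\av\rho^2)/q_n^2$. Normalized by the value $0.15$,
this is $0.13$ for $n=9$ and $0.017$ for $n=25$, against the reported values
of about $0.15$ and $0.01$. This comparison is only a consistency check.

In conclusion, the mass of the field determines the instantaneous contraction
rate per mode, up to a vanishing error, in every dimension $W=4n+2$ above
$CL^{3/2}$. For $W\gg L^2$ the first correction is again macroscopic, being
given by the variance of $|A|^2$. The smallest dimension in which the tangent
dynamics decouples over the whole attractor lies between $cL^{5/4}$ and
$CL^{3/2}$, and without linear dispersion it is at least of order $L^2$. We
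have not determined the exact exponent, nor have we extended the graph in (C)
to an inertial manifold. Our lower bound comes from orbits that a typical
chaotic trajectory may approach rarely or never. It is therefore compatible
with the extensive mode counts seen in simulations, but it shows that for
large $L$ such counts cannot be the dimension of a normally hyperbolic
inertial manifold of CGL.

\end{document}
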